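\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\StaL}{\mathcal{S}ta^{\cL}}
\newcommand{\OrbL}{\mathcal{O}rb^{\cL}}
\newcommand{\KolL}{\mathcal{K}^{\cL}}
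\newcommand{\cProj}{\mathcal{P}roj\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Twisted varieties from multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Koll\'ar's condition and twisted varieties}
The canonical sheaf of a stable variety need not be invertible, and one has to decide which flat families of such varieties to allow. Koll\'ar \cite[5.2]{Kol90} asked that all its reflexive powers commute with base change. Abramovich and Hassett \cite{AH} showed that this becomes ordinary flatness when the variety is replaced by a suitable stack, and that these stacks have moduli. Their main result has three parts.
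\begin{enumerate}
\item Proper cyclotomic stacks with a polarizing line bundle form an algebraic stack $\StaL$, locally of finite type over $\ZZ$. It is covered by quotients of quasi-projective open subschemes of Hilbert schemes of weighted projective stacks \cite[Theorem 3.1.4]{AH}.
\item Koll\'ar families of $\QQ$-line bundles are equivalent to families of uniformized twisted varieties \cite[Theorem 5.3.6]{AH}.
\item Koll\'ar families of polarizing $\QQ$-line bundles form an open substack $\KolL$ of $\StaL$ \cite[Corollary 5.3.7]{AH}.
\end{enumerate}
We give a short proof of all three, over $\ZZ$. It uses neither the existence of Hilbert or Quot schemes nor any boundedness theorem.

\subsection{Graded rings and their tables}
A polarized stack can be recovered from its ring of sections. That ring is finitely presented, so for some $m$ it can be recovered in turn from its multiplication table in degrees $\le m$. Tables are the points of an affine space. We show that the tables of section rings form a locally closed subscheme, and that ``the table determines the ring'' is an open condition in families. This gives an atlas.

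In the Hilbert scheme approach one must find a single $m$ that works for all objects with given numerical invariants. Algebraicity does not require this: we let $m$ depend on the family, and make it part of the label of the chart. What is left of the construction of the Hilbert scheme is generic flatness and a Fitting ideal (Lemma \ref{Lem:flatten}).

\subsection{Moduli of stacks and of rings: earlier work}
The proof in \cite{AH} rests on the Quot scheme of Olsson and Starr \cite{OS}, hence on Grothendieck's. It goes through generating sheaves, a cohomological criterion for polarizations, and a comparison of embeddings with different weights. For (2) it quotes a flatness theorem from \cite{Kol95}. The use of stacks here goes back to Hacking \cite{Hac}, and Bejleri and Inchiostro \cite{BI} build on \cite{AH} to treat pairs. Koll\'ar \cite{Kol08, Kol23} has another route to the moduli of his families, through a moduli space of husks constructed from Quot schemes and regularity bounds. That route also flattens the hulls of arbitrary coherent sheaves, which we do not attempt.

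The closest antecedents of our charts concern ordinary polarized schemes. Pridham \cite[\S3]{Pri} describes their moduli by graded algebras, using the multigraded Hilbert scheme of Haiman and Sturmfels \cite{HS}. Behrend and Noohi \cite{BN} study the stack of graded associative algebras as the inverse limit of the stacks of truncated tables. For algebras of finite rank see \cite{Poo}.

The individual tools are also known. Lemma \ref{Lem:flatten} is a graded form of the flattening stratification \cite[Lecture 8]{Mum}; compare \cite[\S2]{HS}. Section \ref{Sec:rings} reproves standard facts about stack-theoretic Proj, for which see \cite[\S2]{AH} and \cite{QR}. The functors in (2) are those of \cite{AH}, and extension across codimension two is used as in \cite{HK}. Our contribution is the choice of charts that makes boundedness unnecessary, and the resulting direct proof.

\subsection{Moduli of stacks and of rings: this paper}
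Section \ref{Sec:rings} translates stacks into graded algebras. Section \ref{Sec:moduli} proves (1), with quasi-affine charts (Theorem \ref{Th:algebraic}). Section \ref{Sec:Kollar} proves (2) and (3) (Theorem \ref{Th:equivalence} and Corollary \ref{Cor:KL}). No result of \cite{AH} is used. We do not revisit the applications there to rigidification, canonical polarizations and properness.

\subsection{Conventions}
Base schemes are noetherian; in \cite{AH} they are of finite type over $\ZZ$. Families are separated and of finite type. A subscript $b$ denotes the fiber over $b\in B$.

We use cohomology and base change \cite[III, \S7]{EGA}, and Serre's theorems \cite[III, \S\S2.2--2.3]{EGA} in the following form. Let $A$ be noetherian and $T=A[x_0,\dots,x_r]$. For a coherent sheaf $E$ on $\mathbb{P}^r_A$, the $T$-module $\bigoplus_{k\ge0}H^0(E(k))$ is finite, and $H^i(E(k))=0$ for $i>0$ and $k\gg0$. For a finite graded $T$-module $M$, the map $M_k\to H^0(\widetilde M(k))$ is bijective for $k\gg0$. Other quoted results are stated where they are needed.

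\section{Cyclotomic stacks and graded algebras}\label{Sec:rings}

\subsection{Uniformized and polarized stacks}
A flat separated stack $\cX$ of finite type over $B$ is \emph{cyclotomic} if each geometric stabilizer is isomorphic to some $\bmu_r$. Such a stack has a coarse moduli space $\pi:\cX\to X$. The algebraic space $X$ is separated and of finite type over $B$, the map $\pi$ is a proper quasi-finite homeomorphism, and $\pi_*\cO_\cX=\cO_X$ \cite{KM}. \'Etale locally on $X$, the stack $\cX$ is the quotient of a finite $X$-scheme by a finite flat group scheme \cite[Theorem 3.2]{AOV}. We also recall that the quotient stack of an affine scheme by a finite flat group scheme has as coarse space the spectrum of the invariants. We write $f:X\to B$ for the structure map.

\begin{definition}
A line bundle $\cL$ on $\cX$ is \emph{uniformizing} if the $\GG_m$-torsor
$$P\ =\ \Spec_\cX\Big(\bigoplus_{j\in\ZZ}\cL^j\Big)$$
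is an algebraic space. It is \emph{polarizing} if moreover $\cX$ is proper over $B$ and $\cL^N\simeq\pi^*M$ for some $N>0$ and some $f$-ample line bundle $M$. We call the pair $(\cX,\cL)$ a \emph{uniformized stack}, respectively a \emph{polarized stack}.
\end{definition}

An arrow between pairs is a cartesian square together with an isomorphism of line bundles, taken up to $2$-isomorphism. Equivalently, it is a $\GG_m$-equivariant cartesian square of the spaces $P$. The fibered category of polarized stacks is $\StaL$.

\subsection{Periodic algebras}

\begin{definition}
A \emph{periodic algebra} over $B$ consists of a separated algebraic space $X$ of finite type over $B$ and a graded $\cO_X$-algebra $\cA=\bigoplus_{j\in\ZZ}\cA_j$ such that
\begin{enumerate}
\item $\cA_0=\cO_X$, and each $\cA_j$ is coherent and flat over $B$;
\item \'etale locally on $X$, the algebra $\cA$ has a homogeneous unit of positive degree.
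\end{enumerate}
\end{definition}

Since $X$ is quasi-compact, the local units can be taken to have a common degree $N$, called a \emph{period}. Then $\cA_N$ is invertible and $\cA_j\otimes\cA_N=\cA_{j+N}$.

\begin{proposition}\label{Prop:periodic}
The constructions
$$(X,\cA)\ \mapsto\ \big[\Spec_X\cA\,/\,\GG_m\big],\qquad
(\cX,\cL)\ \mapsto\ \Big(X,\ \bigoplus_{j\in\ZZ}\pi_*\cL^j\Big)$$
are inverse equivalences between periodic algebras and uniformized stacks, compatible with base change. Moreover:
\begin{enumerate}
\item $\cL$ is polarizing if and only if $f$ is proper and $\cA_N$ is $f$-ample for one, equivalently every, period $N$.
\item The largest open $U\subset X$ over which $\pi$ is an isomorphism is the locus where $\cA$ locally has a unit of degree $1$. Its formation commutes with base change, and $\cA_j|_U=(\cA_1|_U)^{\otimes j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
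Given $(X,\cA)$, put $P=\Spec_X\cA$ and $\cX=[P/\GG_m]$, and let $\cL$ be the line bundle of the torsor $P\to\cX$. Locally choose a unit $u$ of degree $N>0$. The map $u:P\to\GG_m$ is equivariant of weight $N$, so $\cX=[Y/\bmu_N]$, where
$$Y\ =\ u^{-1}(1)\ =\ \Spec_X\big(\cA_0\oplus\dots\oplus\cA_{N-1}\big).$$
Here $Y$ is finite over $X$ and flat over $B$, and its ring of invariants is $\cO_X$. Thus $\cX$ is cyclotomic with coarse space $X$. Clearly $\cL$ is uniformizing and $\pi_*\cL^j=\cA_j$.

Conversely, let $(\cX,\cL)$ be uniformized. \'Etale locally on $X$ there is a finite flat cover $Y\to\cX$ of some degree $N$, with $Y$ finite over $X$. After shrinking $X$, the pullback of $\cL$ to $Y$ is trivial. The norm of a trivialization is a trivialization $u$ of $\cL^N$, that is, a unit of degree $N$ on $P$. The composite
$$P\ \longrightarrow\ \cX\times\GG_m\ \longrightarrow\ X\times\GG_m$$
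defined by $u$ is proper and quasi-finite, since the first arrow is a $\bmu_N$-torsor. A proper quasi-finite map of algebraic spaces is finite \cite[Theorem A.2]{LMB}. Hence $P=\Spec_X\cA$ with $\cA_j=\pi_*\cL^j$, and $\cA$ is finite over $\cO_X[u^{\pm1}]$. So each $\cA_j$ is coherent, and it is flat over $B$ because $P$ is.

The two constructions are therefore inverse. The first commutes with base change, hence so does the second.

For (1), note that $\cX$ is proper over $B$ exactly when $X$ is. If $N$ is a period then $\cL^N=\pi^*\cA_N$. If $\cL^N\simeq\pi^*M$, then $\cA_N\simeq M$ and local generators of $M$ are units of $\cA$.

For (2), a unit $u$ of degree $1$ gives $\cA=\cO_X[u^{\pm1}]$ and $\cX=X$. Conversely, where $\pi$ is an isomorphism, a local generator of $\cL$ is such a unit. The locus in question is the complement of the zeros of the ideal $\cA_1\cA_{-1}\subset\cO_X$, so it commutes with base change.
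\end{proof}

From now on we pass freely between $(\cX,\cL)$ and $(X,\cA)$.

\subsection{Section rings}
For a graded $\cO_B$-algebra $R=\bigoplus_{j\ge0}R_j$, put
$$\cProj R\ =\ \big[\,(\Spec_BR\smallsetminus V(R_+))\,/\,\GG_m\,\big],$$
equipped with its line bundle $\cO(1)$. This commutes with base change. For a polarized stack and an integer $n\ge1$, put
$$\Gamma_n(\cX,\cL)\ =\ \cO_B\oplus\bigoplus_{j\ge n}f_*\cA_j .$$

\begin{proposition}\label{Prop:Proj}
\begin{enumerate}
\item Let $R$ be finitely generated and flat, with $R_0=\cO_B$. Then $\cProj R$ is a polarized stack, and $R_j\to f_*\cA_j$ is bijective for $j\gg0$.
\item Let $(\cX,\cL)$ be polarized. Then $R=\Gamma_n(\cX,\cL)$ is finitely generated, and the tautological map $P\to\Spec_BR$ identifies $(\cX,\cL)$ with $(\cProj R,\cO(1))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $B=\Spec A$.

(1) Choose $N$ so that the Veronese ring $R^{(N)}$ is generated by $R_N$, and put $X=\Proj R$. The rings $R[1/s]$, for $s\in R_N$, glue to a graded $\cO_X$-algebra $\cA$ whose spectrum is $\Spec R\smallsetminus V(R_+)$. Its piece $\cA_j$ is the sheaf of the finite flat-over-$A$ module $\bigoplus_kR_{j+kN}$ over $R^{(N)}$. So $\cA$ is periodic and $\cA_N$ is very ample. Now apply Proposition \ref{Prop:periodic}, and Serre's theorem to the modules with $0\le j<N$.

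(2) Choose a period $N\ge n$ with $\cA_N$ very ample, and generators $s_0,\dots,s_r$ of $H^0(\cA_N)$. Serre's theorem for $\cA_0,\dots,\cA_{N-1}$ shows that $R$ is finite over $A[s_0,\dots,s_r]$. Hence $R$ is finitely generated, and the open sets $\Spec R[1/s_i]$ cover $\Spec R\smallsetminus V(R_+)$. The open sets $X_{s_i}$ are affine and cover $X$, and
$$R[1/s_i]_j\ =\ \varinjlim_k H^0\big(X,\cA_j\otimes\cA_N^{k}\big)\ =\ H^0(X_{s_i},\cA_j)\qquad(j\in\ZZ).$$
So the open subset $\{s_i\neq0\}$ of $P$ maps isomorphically to $\Spec R[1/s_i]$.
\end{proof}

\section{Moduli of polarized stacks}\label{Sec:moduli}

\subsection{Statement}
Let $V$ be a positively graded free $\ZZ$-module of finite rank. Its weighted projective stack is $\cP(V)=\cProj\Sym V$. The \emph{Hilbert functor} of $\cP(V)$ sends $B$ to the set of closed substacks of $\cP(V)_B$ that are flat over $B$.

\begin{theorem}\label{Th:algebraic}
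The category $\StaL$ is an algebraic stack, locally of finite type over $\ZZ$, with affine diagonal. It is covered by open substacks $[H/G]$, where, for some $V$ depending on the chart,
\begin{enumerate}
\item $G$ is the group of graded automorphisms of $V$;
\item $H$ is a quasi-affine scheme of finite type over $\ZZ$, and is an open subfunctor of the Hilbert functor of $\cP(V)$.
\end{enumerate}
\end{theorem}

We first construct the moduli of graded algebras, and then identify open parts of $\StaL$ with open parts of it. Fix an integer $n\ge1$ and a function $h:\ZZ\to\ZZ$ with $h(j)\ge0$ for $j\ge n$.

\subsection{Multiplication tables}

\begin{lemma}\label{Lem:flatten}
Let $S$ be a finitely generated graded algebra over a noetherian scheme $T$, with $S_0=\cO_T$. There is a locally closed subscheme $T_h\subset T$ such that a map $B\to T$ factors through $T_h$ if and only if $S_j\otimes\cO_B$ is locally free of rank $h(j)$ for every $j\ge n$.
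\end{lemma}

\begin{proof}
By generic flatness \cite[IV, 6.9.1]{EGA} and noetherian induction, $T$ is a finite union of connected locally closed subschemes over which $S$ is flat. So only finitely many functions $j\mapsto\dim S_j\otimes k(t)$ occur for $t\in T$. The set
$$T^\circ\ =\ \{\,t\ :\ \dim S_j\otimes k(t)\le h(j)\text{ for all }j\ge n\,\}$$
is therefore defined by finitely many of these inequalities, and is open.

Fitting ideals commute with base change. A coherent sheaf is locally free of rank $r$ exactly when its fibers have dimension $\le r$ and its ideal $\Fitt_{r-1}$ vanishes \cite[\S20.2]{Eis}. So $T_h$ is the closed subscheme of $T^\circ$ defined by $\sum_{j\ge n}\Fitt_{h(j)-1}(S_j)$.
\end{proof}

Let $\cG$ be the fibered category of finitely generated graded algebras
$$R=\cO_B\oplus\bigoplus_{j\ge n}R_j,\qquad R_j\text{ locally free of rank }h(j).$$

\begin{definition}
Let $m\ge n$. A \emph{table} over $B$ consists of a graded vector bundle $W=\bigoplus_{j=n}^mW_j$, with $W_j$ of rank $h(j)$, and linear maps $\mu:W_i\otimes W_j\to W_{i+j}$ for $i+j\le m$. The algebra it presents is
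$$S(W,\mu)\ =\ \Sym W\ \big/\ \big(\,x\cdot y-\mu(x\otimes y)\ :\ x\in W_i,\ y\in W_j,\ i+j\le m\,\big).$$
\end{definition}

No commutativity or associativity is imposed on $\mu$. The relations reduce every monomial of degree $\le m$ to a single factor, so
\begin{equation}\label{Eq:onto}
W_j\longrightarrow S(W,\mu)_j\quad\text{is surjective for }n\le j\le m.
\end{equation}
Put $V=\bigoplus_{j=n}^mV_j$ with $V_j=\ZZ^{h(j)}$, and $G=\prod_j\GL(V_j)$. Tables form the stack $[E/G]$, where $E$ is the affine space
$$E\ =\ \prod_{i+j\le m}\Hom(V_i\otimes V_j,\,V_{i+j}).$$
Lemma \ref{Lem:flatten}, applied to the algebra of the universal table, gives a locally closed subscheme $E_h\subset E$. It is $G$-invariant by its universal property.

An object $R$ of $\cG$ has a table $\tau R$, given by its multiplication in degrees $\le m$, and there is a natural map $\varepsilon:S(\tau R)\to R$. Let $\cG^m\subset\cG$ be the full subcategory where $\varepsilon$ is an isomorphism.

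\begin{proposition}\label{Prop:tables}
\begin{enumerate}
\item Each object of $\cG$ lies in $\cG^m$ for all $m\gg0$.
\item $\cG^m$ is open in $\cG$.
\item $\tau$ is an equivalence $\cG^m\simeq[E_h/G]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $B$ affine. Take $m$ so large that $R$ has a presentation with homogeneous generators and relations of degree $\le m$. By \eqref{Eq:onto}, $\varepsilon$ is bijective in degrees $\le m$. So the generators lift to $S(\tau R)$ and satisfy the relations there, which gives a section of $\varepsilon$. This section is surjective, since $S(\tau R)$ is generated in degrees $\le m$.

(2) The map $\varepsilon$ commutes with base change. Suppose it is bijective on the fiber over $b$. As each $R_j$ is locally free, Nakayama's lemma shows that $\varepsilon$ is bijective over $\cO_{B,b}$. Both algebras are finitely presented, so $\varepsilon$ is bijective over a neighborhood of $b$.

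(3) If $R$ is in $\cG^m$, then $S(\tau R)=R$ has the required ranks, so $\tau R$ is in $[E_h/G]$. If $(W,\mu)$ is in $[E_h/G]$, then $S(W,\mu)$ is in $\cG$, and the maps \eqref{Eq:onto} are surjections of bundles of equal rank. They are thus isomorphisms, and $\tau S(W,\mu)=(W,\mu)$. Hence $S$ is inverse to $\tau$.
\end{proof}

\subsection{From rings to stacks}
For a polarized stack the sheaves $\cA_j$ are flat, so the function $j\mapsto\chi(X_b,\cA_{j,b})$ is constant on each connected component of $B$. Let $\StaL_h$ be the open and closed subcategory where this function is $h$. Let $\StaL_{n,h}\subset\StaL_h$ be the subcategory where
$$H^i(X_b,\cA_{j,b})=0\qquad\text{for all }b\in B,\ i>0,\ j\ge n.$$

\begin{proposition}\label{Prop:open}
\begin{enumerate}
\item $\StaL_{n,h}$ is open in $\StaL_h$, and each object of $\StaL_h$ lies in it for all $n\gg0$.
\item $\Gamma_n$ is an equivalence of $\StaL_{n,h}$ with an open subcategory $\cG^\circ\subset\cG$.
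\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Serre vanishing to $\cA_0,\dots,\cA_{N-1}$, where $N$ is a period. This gives $n_0$ such that $R^if_*\cA_j=0$ for $i>0$ and $j\ge n_0$. By cohomology and base change the same vanishing holds on every fiber. The finitely many conditions with $n\le j<n_0$ are open by semicontinuity.

(2) On $\StaL_{n,h}$ the sheaves $f_*\cA_j$ with $j\ge n$ are locally free of rank $h(j)$ and commute with base change. By Proposition \ref{Prop:Proj}(2), $\Gamma_n$ is thus a functor to $\cG$, and $\cProj\Gamma_n$ is isomorphic to the identity.

Let $\cG^\circ$ consist of those $R$ for which $\cProj R$ is in $\StaL_{n,h}$ and the natural map
$$\eta:R\longrightarrow\Gamma_n(\cProj R)$$
is bijective. The first condition is open by (1). Where it holds, $\eta$ is in each degree a map of vector bundles compatible with base change, and by Proposition \ref{Prop:Proj}(1) it is bijective in all but finitely many degrees. So the second condition is open too. Finally, if $R=\Gamma_n(\cX,\cL)$, the identification $\cX=\cProj R$ turns $\eta$ into the identity. Thus $\Gamma_n$ and $\cProj$ are inverse equivalences between $\StaL_{n,h}$ and $\cG^\circ$.
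\end{proof}

\subsection{Proof of Theorem \ref{Th:algebraic}}
Let $\cQ=\cQ_{n,m,h}$ consist of the objects of $\StaL_{n,h}$ whose ring $\Gamma_n$ is in $\cG^m$. By Propositions \ref{Prop:tables} and \ref{Prop:open}, it is open in $\StaL$, and
$$\cQ\ \simeq\ \cG^\circ\cap\cG^m\ \simeq\ [H/G]$$
for an invariant open subscheme $H\subset E_h$. Being locally closed in affine space, $H$ is quasi-affine and of finite type.

Any finite set of objects of $\StaL_h$ lies in a single $\cQ_{n,m,h}$: choose $n$ large, and then $m$ large. Hence descent for a finite fppf cover, and the functor of isomorphisms between two objects, can be computed in one of the stacks $[H/G]$. These have affine diagonal. So each $\StaL_h$, and therefore $\StaL$, is a stack with affine diagonal. The disjoint union of the schemes $H$ is a smooth atlas.

It remains to compare $H$ with the Hilbert functor. The scheme $H$ represents objects of $\cQ$ with a \emph{frame}, that is, with isomorphisms $V_j\otimes\cO_B\simeq f_*\cA_j$ for $n\le j\le m$. A frame gives a surjection $\Sym V\otimes\cO_B\to\Gamma_n(\cX,\cL)$, and so a closed embedding $\cX\subset\cP(V)_B$ with $\cL=\cO(1)$.

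Conversely, let $\cZ\subset\cP(V)_B$ be closed and flat over $B$. It corresponds to a flat graded quotient of the periodic algebra of $\cP(V)_B$. This quotient is a periodic algebra on a closed subscheme of $\Proj(\Sym V)_B$, so $(\cZ,\cO(1))$ is polarized. It is an open condition on $B$ that this pair lies in $\cQ$ and that the coordinates define a frame. The two constructions are inverse, because an equivariant map $P\to\Spec\Sym V$ is determined by the maps $V_j\to f_*\cA_j$. \qed

\begin{remark}
The charts of \cite{AH} parametrize all normally embedded substacks with given $V$ and $h$. Ours are the open parts of these where the relations, as well as the generators, have degree $\le m$. It is this extra condition that removes the need for boundedness.
\end{remark}

\section{Koll\'ar families and twisted varieties}\label{Sec:Kollar}

\subsection{Definitions and statement}
Call a family of spaces or stacks \emph{admissible} if it is flat and its geometric fibers are connected, reduced, equidimensional and $S_2$. An open subset of an admissible $X\to B$ is \emph{big} if its complement has codimension $\ge2$ in every fiber. A coherent sheaf $E$ on $X_b$ is $S_2$ if
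$$\depth E_x\ge\min(2,\dim\cO_{X_b,x})\qquad\text{for all }x\in X_b.$$
The dual of a coherent sheaf on $X_b$ is $S_2$, since it is locally the kernel of a map of free sheaves.

For a coherent sheaf $F$ on $X$ and $j>0$, put $F^{[-j]}=(F^{\otimes j})^*$ and $F^{[j]}=(F^{\otimes j})^{**}$. Put $F^{[0]}=\cO_X$.

\begin{definition}[{\cite[5.2.1]{AH}}]
A \emph{Koll\'ar family of $\QQ$-line bundles} is an admissible $X\to B$ with a coherent sheaf $F$ such that
\begin{enumerate}
\item[(i)] each $F_b$ is reflexive of rank one;
\item[(ii)] each $F^{[j]}$, $j\in\ZZ$, commutes with arbitrary base change;
\item[(iii)] for each $b$ there is $N_b\ne0$ with $F^{[N_b]}|_{X_b}$ invertible.
\end{enumerate}
Arrows are cartesian squares with an isomorphism of the sheaves. The subcategory $\KolL$ is defined by asking that $X$ be a scheme proper over $B$, and that (iii) hold with $N_b>0$ and $F^{[N_b]}|_{X_b}$ ample.
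\end{definition}

\begin{definition}[{\cite[5.3.4]{AH}}]
A \emph{family of uniformized twisted varieties} is a uniformized stack $(\cX,\cL)$, admissible over $B$, such that $\pi:\cX\to X$ is an isomorphism away from codimension $\geq 2$ in every fiber.
\end{definition}

\begin{theorem}\label{Th:equivalence}
The base-preserving functors
$$(X,F)\ \mapsto\ \Big[\Spec_X\bigoplus_{j\in\ZZ}F^{[j]}\ \Big/\ \GG_m\Big],\qquad
(\cX,\cL)\ \mapsto\ (X,\pi_*\cL)$$
are inverse equivalences between Koll\'ar families of $\QQ$-line bundles and families of uniformized twisted varieties.
\end{theorem}

The functors preserve $X$. One may therefore allow $X$ to be an algebraic space on both sides, or require it to be a scheme on both sides. The local arguments below are made on \'etale charts of $X$.

\subsection{Extension across codimension two}
Let $X\to B$ be admissible and $\iota:U\hookrightarrow X$ big. If $E$ is coherent, flat over $B$, and has $S_2$ fibers, then
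\begin{equation}\label{Eq:Hartogs}
E\ =\ \iota_*(E|_U),
\end{equation}
and this remains true after any base change \cite[IV, 19.9.8]{EGA}. In particular \eqref{Eq:Hartogs} holds for $\cO_X$. By adjunction it then holds for the dual of any sheaf, flat or not. So if $F$ is invertible on $U$,
\begin{equation}\label{Eq:powers}
\bigoplus_{j\in\ZZ}F^{[j]}\ =\ \bigoplus_{j\in\ZZ}\iota_*\big(F|_U^{\otimes j}\big).
\end{equation}
This defines the algebra structure on the left side.

\begin{lemma}\label{Lem:twisted}
A periodic algebra $(X,\cA)$ corresponds to a family of uniformized twisted varieties if and only if $X$ is admissible, the open set $U$ of Proposition \ref{Prop:periodic} is big, and every $\cA_j$ has $S_2$ fibers.
\end{lemma}

\begin{proof}
We may work on a geometric fiber. The condition on $U$ is common to both sides, so assume it. Since $\pi$ is a homeomorphism and $U$ is dense, $\cX$ is connected and of pure dimension $d$ exactly when $X$ is; assume this too.

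Now $\cX$ is $S_2$ if and only if its smooth cover $P$ is. Locally $P\to X\times\GG_m$ is a finite surjection between schemes of pure dimension $d+1$, and the direct image of $\cO_P$ is the pullback of $\cA_0\oplus\dots\oplus\cA_{N-1}$. Such a map preserves the codimension of points, and the depth of the direct image at a point is the least depth at the points above it. So $\cX$ is $S_2$ if and only if all $\cA_j$ are.

In that case neither $\cX$ nor $X$ has embedded points, so each is reduced exactly when $U$ is.
\end{proof}

\subsection{The algebra of a Koll\'ar family}

\begin{proposition}\label{Prop:Kollar}
Let $(X,F)$ be a Koll\'ar family of $\QQ$-line bundles. Then
\begin{enumerate}
\item $F$ is invertible on a big open set $U$;
\item every $F^{[j]}$ is flat over $B$ with $S_2$ fibers, and $F=F^{[1]}$;
\item $\bigoplus_jF^{[j]}$ is a periodic algebra.
\end{enumerate}
\end{proposition}

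\begin{proof}
Fix $b\in B$ and put $N=|N_b|$. By (ii) and (iii), $F^{[N]}|_{X_b}=F_b^{[N]}$ is invertible.

(1) Let $x\in X_b$ be a point whose local ring $D=\cO_{X_b,x}$ has dimension $\le1$. Put $K=(F_b)_x^{\otimes N}$, and let $I$ be the image of $K\to K^{**}\simeq D$. The dual map $K^{***}\to K^*$ is surjective, as it is for any module. So every map $K\to D$, and in particular every map $I\to D$, comes from an element of $D$. This says that $\Ext^1(D/I,D)=0$. Also $\Hom(D/I,D)=0$, since $D$ is reduced and $I$ is the unit ideal at the generic points. A proper ideal with both vanishings contains a regular sequence of length two. Hence $I=D$.

Some pure tensor in $K$ therefore maps to a unit. Fixing all its factors but one gives a surjection $(F_b)_x\to D$. This is an isomorphism, since $F_b$ is torsion free of rank one. By (ii) for $j=-1$, it lifts to a map $F_x\to\cO_{X,x}$. By Nakayama's lemma the lift is surjective and $F_x$ is cyclic, so $F_x\simeq\cO_{X,x}$.

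(2) Let $E=F^{[j]}$. By (ii) the sheaf $E_b$ is a dual, hence $S_2$. Localize $B$ at $b$, with maximal ideal $\fm$. The local flatness criterion \cite[Theorem 22.3]{Mat} says that $E$ is flat along $X_b$ if the surjections
$$(\fm^r/\fm^{r+1})\otimes_{k(b)}E_b\ \longrightarrow\ \fm^rE/\fm^{r+1}E,\qquad r\ge0,$$
are injective. They are injective over $U$, where $E$ is invertible. Their sources are direct sums of copies of $E_b$, and so have no nonzero sections supported outside $U$. Thus $E$ is flat. The map $F\to F^{[1]}$ is bijective on fibers by (i) and (ii), and its target is flat, so it is bijective.

(3) Near any point of $X_b$, Nakayama's lemma gives a generator $u$ of $F^{[N]}$. It has an inverse over $U$, and this inverse extends by \eqref{Eq:powers}. So $u$ is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{Th:equivalence}}
Let $(X,F)$ be a Koll\'ar family. By Proposition \ref{Prop:Kollar}, $\cA=\bigoplus F^{[j]}$ is periodic with $S_2$ fibers, it locally has units of degree $1$ on a big open set, and $\cA_1=F$. By Lemma \ref{Lem:twisted} it defines a family of uniformized twisted varieties, and $\pi_*\cL=F$. The construction commutes with base change by (ii).

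Conversely, let $(X,\cA)$ be as in Lemma \ref{Lem:twisted}, and put $F=\cA_1$. On $U$ we have $\cA_j=F^{\otimes j}$. So \eqref{Eq:Hartogs} and \eqref{Eq:powers} give an isomorphism of algebras
$$\cA\ =\ \bigoplus_{j\in\ZZ}F^{[j]},$$
the unique one extending the identity over $U$. The same argument applies after any base change. Thus $F^{[j]}$ of the pulled-back family is the pullback of $\cA_j$, which is (ii). On a fiber we get $F_b=F_b^{[1]}$, which gives (i). Any period gives (iii).

The identifications $\cA_1=F$ and $\cA=\bigoplus F^{[j]}$ are natural with respect to arrows, so the functors are inverse. \qed

\subsection{Moduli of Koll\'ar families}
Let $\OrbL\subset\StaL$ be the full subcategory of families of \emph{orbispaces}. These are the families whose geometric fibers are connected, reduced, equidimensional and generically algebraic spaces.

\begin{corollary}\label{Cor:KL}
The category $\KolL$ is an algebraic stack, locally of finite type over $\ZZ$. It is the open substack of $\StaL$, and of $\OrbL$, parametrizing uniformized twisted varieties.
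\end{corollary}

\begin{proof}
A line bundle on a proper scheme over $B$ is relatively ample if it is ample on each fiber \cite[III, 4.7.1]{EGA}. So Theorem \ref{Th:equivalence} and Proposition \ref{Prop:periodic}(1) identify $\KolL$ with the full subcategory of $\StaL$ described by Lemma \ref{Lem:twisted}. It is contained in $\OrbL$. By Theorem \ref{Th:algebraic}, it suffices to see that the conditions of the lemma are open on $B$.

We use \cite[IV, 12.2.1 and 12.2.4]{EGA}. For a proper flat morphism, it is an open condition that the fiber be geometrically reduced and connected. For a flat coherent sheaf, it is an open condition that the fiber be equidimensional and $S_2$ on its support. Thus admissibility of $X$ is open. On that locus the fiber dimension is locally constant, and bigness of $U$ is open by semicontinuity of the fiber dimension of $X\smallsetminus U$. Where $U$ is big, the sheaves $\cA_{j,b}$ have full support. By periodicity only finitely many of them need be tested for $S_2$, and this is again open.
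\end{proof}

\begin{thebibliography}{Mum66}

\bibitem[AH11]{AH}
D. Abramovich and B. Hassett, \emph{Stable varieties with a twist}, Classification of algebraic varieties, EMS, Z\"urich, 2011, 1--38. Numbering follows arXiv:0904.2797.

\bibitem[AOV08]{AOV}
D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.

\bibitem[BN15]{BN}
K. Behrend and B. Noohi, \emph{Moduli of non-commutative polarized schemes}, arXiv:1507.07054.

\bibitem[BI19]{BI}
D. Bejleri and G. Inchiostro, \emph{Stable pairs with a twist and gluing morphisms for moduli of surfaces}, arXiv:1902.00504.

\bibitem[EGA]{EGA}
A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES 11, 17, 20, 24, 28, 32 (1961--67).

\bibitem[Eis95]{Eis}
D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

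\bibitem[Hac04]{Hac}
P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem[HS04]{HS}
M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004), 725--769.

\bibitem[HK04]{HK}
B. Hassett and S. Kov\'acs, \emph{Reflexive pull-backs and base extension}, J. Algebraic Geom. 13 (2004), 233--247.

\bibitem[KM97]{KM}
S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.

\bibitem[Kol90]{Kol90}
J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.

\bibitem[Kol95]{Kol95}
J. Koll\'ar, \emph{Flatness criteria}, J. Algebra 175 (1995), 715--727.

\bibitem[Kol08]{Kol08}
J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem[Kol23]{Kol23}
J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[LMB00]{LMB}
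G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Mat86]{Mat}
H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mum66]{Mum}
D. Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem[OS03]{OS}
M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003), 4069--4096.

\bibitem[Poo08]{Poo}
B. Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008), 817--836.

\bibitem[Pri11]{Pri}
J. P. Pridham, \emph{Constructing derived moduli stacks}, arXiv:1101.3300.

\bibitem[QR]{QR}
M. H. Quek and D. Rydh, \emph{Weighted blow-ups}, preprint.

\end{thebibliography}

\end{document}
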